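\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\sepa}{\mathrm{sep}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
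\DeclareMathOperator*{\colim}{colim}

\title{Arbitrary products in $KK$- and $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which products of $C^*$-algebras are preserved by $KK$- and $E$-theory. The index set is arbitrary, no stability is assumed, and a countable group may act. As an application, we show that the equivariant $KK$-category is dualizable.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a countable discrete group. Equivariant $KK$-theory \cite{Kas88} and $E$-theory \cite{GHT00} of separable $G$-$C^*$-algebras are the homotopy categories of stable $\infty$-categories \cite{BEL}, \cite{BD24}. Adding $\aleph_1$-filtered colimits gives functors $\kk^G$ and $\ee^G$ on all $G$-$C^*$-algebras, with values in presentable stable $\infty$-categories $\KK^G$ and $\EE^G$. Every family $(A_i)_{i\in I}$ then has comparison maps
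\begin{equation}\label{comp}
\kk^G\Big(\prod_{i\in I}A_i\Big)\to\prod_{i\in I}\kk^G(A_i)\ ,\qquad
\ee^G\Big(\prod_{i\in I}A_i\Big)\to\prod_{i\in I}\ee^G(A_i)\ .
\end{equation}
Bunke and D\"unzinger \cite[Thm.~1.2]{BD26} showed that these are equivalences if $G$ is trivial, $I$ is countable, and all $A_i$ are $\bbK$-stable. They also observed that this fails for the constant family $(\C)_{\nat}$.

In this note we drop all three assumptions and give a necessary and sufficient condition. We write $\precsim$ for Cuntz subequivalence, and $m\cdot a$ for the direct sum of $m$ copies of a positive element $a$.

\begin{ddd}
For a $C^*$-algebra $A$, let $\mu(A)$ be the least integer $m\ge1$ with the following property: for all $a$ in $A_+$ and $\eps>0$ there exists $b$ in $A_+$ such that
\begin{equation}\label{mu}
(m+1)\cdot(a-\eps)_+\precsim m\cdot b\ .
\end{equation}
If there is no such integer, then we set $\mu(A):=\infty$.
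\end{ddd}

For unital $A$, this is the least $m$ for which $M_m(A)$ is properly infinite, an invariant considered in \cite[Sec.~4]{MR23}. Stable algebras and purely infinite algebras have $\mu=1$.

\begin{theorem}\label{main}
Let $I$ be any set and let $(A_i)_{i\in I}$ be any family of $G$-$C^*$-algebras. The following assertions are equivalent:
\begin{enumerate}
\item The comparison map \eqref{comp} for $\kk^G$ is an equivalence.
\item The comparison map \eqref{comp} for $\ee^G$ is an equivalence.
\item The map $K_*(\prod_IA_i)\to\prod_IK_*(A_i)$ is bijective for $*=0,1$.
\item The algebra $\prod_IA_i/\bigoplus_IA_i$ has no non-zero bounded $2$-quasitrace.
\item There is an integer $m$ such that $\mu(A_i)\le m$ for all but finitely many $i$.
\item The corner $\prod_IA_i$ of $\prod_I(A_i\otimes\bbK)$ is full.
\end{enumerate}
\end{theorem}

In particular, $\kk^G$ and $\ee^G$ preserve all products of stable algebras and all products of purely infinite algebras. Note that Assertions 3--6 do not involve the group action.

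Besides \cite{BD26}, the closest earlier results are the following. The $K$-theory of products of stable algebras is calculated in \cite{WY12}. The relation between Assertion 3 and uniform bounds on matrix sizes and exponential lengths is studied in \cite[Sec.~3.2]{DE02}. Mart\'inez \cite{Mar26} shows that $KK(D,-)$ preserves countable products of separable, unital, simple, purely infinite algebras if $D$ is separable and satisfies the UCT. By Theorem~\ref{main}, the passage from $K$-theory to $KK(D,-)$ works for every separable $D$.

Our main application concerns dualizability. The category $\EE^G$ is dualizable by \cite{BD24}, where the case of $KK$-theory is left open.

\begin{theorem}\label{dual}
For every countable group $G$, the presentable stable $\infty$-category $\KK^G$ is dualizable, or equivalently, compactly assembled.
\end{theorem}

The argument also gives a new proof for $\EE^G$, without shape theory. We further show that $\KK^G\to\EE^G$ has a left adjoint (Corollary~\ref{leftadj}).

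For trivial $G$, the bootstrap classes are not closed under products by \cite[Thm.~1.3]{BD26}. We sharpen this as follows.

\begin{theorem}\label{boot}
A product $\prod_IX_i$ in $\KK$ or $\EE$ belongs to the bootstrap class if and only if all $X_i$ belong to it and all but finitely many of them vanish.
\end{theorem}

The note is organized as follows. Section~\ref{secprop} lists the known facts about $\kk^G$ and $\ee^G$ that we use. In Section~\ref{sechom} we treat families of homotopies by means of a theorem of Higson. In Section~\ref{secstab} we calculate stabilized products over arbitrary index sets. Section~\ref{seccuntz} relates Assertions 4, 5 and 6. In Section~\ref{secobs} we show that $K$-theory detects quasitraces and complete the proof of Theorem~\ref{main}. Theorems~\ref{dual} and~\ref{boot} are proved in Sections~\ref{secdual} and~\ref{secboot}. As a complement, Section~\ref{secrigid} shows that $\EE$ is not rigid, which answers a further question from \cite{BD24}.

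\section{Properties of the $KK$- and $E$-theory functors}\label{secprop}

In this section we fix notation and collect known results. Homomorphisms and homotopies between $G$-$C^*$-algebras are equivariant, and $[D,A]$ denotes the set of homotopy classes of homomorphisms. An exact sequence is semi-split if it has an equivariant completely positive contractive section. We set
\[
C:=C_0((0,1])\ ,\quad S:=C_0((0,1))\ ,\quad
\bbK_G:=\bbK(\ell^2(G)\otimes\ell^2)\ ,\quad
\hat\bbK_G:=\bbK(\C\oplus(\ell^2(G)\otimes\ell^2))\ .
\]

The letter $H$ stands for either $\kk^G$ or $\ee^G$, and $\cH$ for its target. On separable algebras, $H$ is the functor constructed in \cite{BEL} or \cite{BD24}, respectively. Its target $\cH_{\sepa}$ is a countably cocomplete stable $\infty$-category, every object of which is of the form $H(D)$. In general,
\[
\cH:=\Ind_{\aleph_1}(\cH_{\sepa})\ ,\qquad H(A):=\colim_{A'\subseteq A}H(A')\ ,
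\]
where $A'$ runs through the separable invariant subalgebras. For trivial $G$ these are the functors of \cite{BD26}; see \cite[Cor.~5.10]{BD26}. We write
\[
H(D,A):=\pi_0\map_{\cH}(H(D),H(A))\ .
\]
We need the following properties.
\begin{enumerate}
\item[(H1)] For separable $D$ and $A$, the group $H(D,A)$ is the classical group $KK^G(D,A)$ or $E^G(D,A)$, compatibly with composition and with the classes of homomorphisms.
\item[(H2)] The functor $H$ is homotopy invariant and preserves countable sums and $\aleph_1$-filtered colimits. It sends semi-split exact sequences to fibre sequences, and $\ee^G$ does so for all exact sequences.
\item[(H3)] If $p$ is an invariant multiplier projection of $A$ such that $pAp$ is full, then $H$ inverts $pAp\to A$.
\item[(H4)] There is a natural isomorphism $\pi_*\map_{\cH}(H(C_0(G)),H(A))\cong K_*(A)$.
\end{enumerate}
For separable algebras we refer to \cite{Kas88}, \cite{BEL} and \cite{BD24}. Here (H3) is Morita invariance, and (H4) is the adjunction between induction and restriction for the trivial subgroup. The properties pass to all algebras because sums, (semi-split) exact sequences and full corners are $\aleph_1$-directed unions of separable ones.

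The corner inclusions $\C\to\hat\bbK_G\leftarrow\bbK_G$ and the sequence $0\to S\to C\to\C\to0$ induce natural equivalences
\begin{equation}\label{shift}
H(A\otimes\bbK_G)\simeq H(A)\ ,\qquad H(A\otimes S)\simeq\Omega H(A)\ .
\end{equation}

\section{Families of homotopies}\label{sechom}

In this section we show that stabilized products of cones vanish in $\cH$. We fix a set $I$. For a family $\bA=(A_i)_{i\in I}$ of $G$-$C^*$-algebras we put
\[
\Pi(\bA):=\prod_{i\in I}(A_i\otimes\bbK_G)\ ,\qquad \bA\otimes B:=(A_i\otimes_{\min}B)_{i\in I}\ .
\]

\begin{lem}\label{corner}
If $0\ne V\subseteq V'$ are separable unitary representations of $G$, then $H$ inverts $\Pi(\bA\otimes\bbK(V))\to\Pi(\bA\otimes\bbK(V'))$.
\end{lem}
\begin{proof}
We may assume that $V\ne V'$. By Fell absorption, $V$ and its orthogonal complement become isomorphic after tensoring with $\ell^2(G)\otimes\ell^2$. The map is therefore isomorphic to a corner inclusion $R\to M_2(R)$, and (H3) applies.
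\end{proof}

Higson's homotopy invariance theorem \cite[Thm.~3.2.2]{Hig88} states that a functor from $C^*$-algebras to abelian groups is homotopy invariant if it is split exact and inverts the corner inclusions $B\to B\otimes\bbK$.

\begin{prop}\label{cone}
For every family $\bA$ we have $H(\Pi(\bA\otimes C))\simeq0$.
\end{prop}
\begin{proof}
For $X$ in $\cH$ we consider the functor
\[
F(B):=\pi_0\map_{\cH}(X,H(\Pi(\bA\otimes B)))
\]
on $C^*$-algebras $B$ with the trivial action. Minimal tensor products and products preserve split exact sequences, so $F$ is split exact. It inverts corner inclusions by Lemma~\ref{corner}, applied to the family $\bA\otimes B$ and to $\C\subseteq\ell^2$. Higson's theorem gives $F(C)=0$. Since $X$ is arbitrary, the assertion follows.
\end{proof}

\begin{rem}
A family of homotopies need not induce a homotopy on the product, even if all its members are equal. For example, the standard contraction of $C$ is not equicontinuous on the unit ball. This point also arises in the proof of \cite[Lem.~6.4]{BD26}, and the argument above supplies the homotopy invariance needed there. We do not use the product theorem of \cite{BD26}.
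\end{rem}

For a nuclear $G$-$C^*$-algebra $N$ we have a natural homomorphism
\[
\theta_N:\Pi(\bA)\otimes N\to\Pi(\bA\otimes N)\ .
\]

\begin{lem}\label{theta}
For $N=S^{\otimes k}\otimes\bbK_G$ with $k\ge0$, the map $H(\theta_N)$ is an equivalence.
\end{lem}
\begin{proof}
By (H3) and Lemma~\ref{corner}, the maps $\C\to\hat\bbK_G\leftarrow\bbK_G$ identify $H(\theta_{\bbK_G})$ with the identity $H(\theta_{\C})$. Next, $(\theta_S,\theta_C,\theta_{\C})$ is a map of semi-split exact sequences. Their middle terms vanish in $\cH$, by homotopy invariance and by Proposition~\ref{cone}. Hence $H(\theta_S)$ is an equivalence.

Both statements hold for every family. Since $\theta_{N\otimes N'}=\theta_{N'}\circ(\theta_N\otimes N')$, the general case follows using \eqref{shift}.
\end{proof}

\section{Stabilized products}\label{secstab}

In this section we show that $\Pi(\bA)$ represents the categorical product. We first represent morphisms in $\cH$ by homomorphisms in a natural way. We put $N:=\bbK_G$ for $KK$-theory and $N:=S^{\otimes2}\otimes\bbK_G$ for $E$-theory.

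\begin{prop}\label{strict}
Every object of $\cH_{\sepa}$ is equivalent to $H(T)$ for a separable $G$-$C^*$-algebra $T$ such that the canonical map
\begin{equation}\label{can}
[T,A\otimes N]\to H(T,A\otimes N)
\end{equation}
has a section which is natural in the $G$-$C^*$-algebra $A$.
\end{prop}
\begin{proof}
Both sides of \eqref{can} are the colimits of their values on the separable invariant subalgebras of $A$. It therefore suffices to consider separable $A$.

For $KK$-theory we use Meyer's equivariant version \cite{Mey00} of the Cuntz picture \cite{Cun87}. For separable $D$, let $D':=\bbK(\ell^2(G))\otimes D$ and $T:=qD'$. Meyer shows that the canonical map $T\to D'$ is a $KK^G$-equivalence, and that composition with its inverse is a bijection $[T,A\otimes\bbK_G]\to KK^G(D',A\otimes\bbK_G)$. So $H(T)\simeq H(D)$, and \eqref{can} is bijective.

For $E$-theory we use classifying maps of extensions in the manner of \cite{Cun97}. For separable $D$, let $D':=D\otimes S\otimes\bbK_G$ and $B:=A\otimes S\otimes\bbK_G$. By \cite[Thm.~2.16 and Ch.~6]{GHT00}, the group $E^G(D,A)$ is the set $[[D',B]]$ of homotopy classes of asymptotic morphisms
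\[
\phi:D'\to C_b([0,\infty),B)/C_0([0,\infty),B)\ .
\]
Tensoring with $S\otimes\bbK_G$ is an autoequivalence of $E$-theory. Hence the map $[[D',B]]\to H(D',B)$ which sends $\phi$ to its class $x_\phi$ is bijective.

We consider the algebra
\[
E_\phi:=\{(d,f)\in D'\oplus C_b([0,\infty),B)\mid\phi(d)=[f]\}
\]
with the homomorphisms $\pi(d,f):=d$ and $\sigma(d,f):=f(0)$. The map $\pi$ is a surjection with contractible kernel, so $H(\pi)$ is an equivalence. The functions $t\mapsto f(st)$ for $s$ in $[0,1]$ define a homotopy of asymptotic morphisms from $\sigma$ to $\phi\circ\pi$. Thus $x_\phi=H(\sigma)\circ H(\pi)^{-1}$. After identifying $(0,\infty)$ with $(0,1)$ we have an exact sequence
\[
0\to B\otimes S\to E_\phi\xrightarrow{(\pi,\sigma)}D'\oplus B\to0\ .
\]
Let $(\partial_\phi,\partial_B):\Omega H(D')\oplus\Omega H(B)\to H(B\otimes S)$ be its boundary map. The component $\partial_B$ is the boundary map of the cone extension of $B$, so it is an equivalence independent of $\phi$. Since consecutive maps in a fibre sequence compose to zero, we get
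\begin{equation}\label{bdry}
\partial_\phi=-\partial_B\circ\Omega x_\phi\ .
\end{equation}

Let $Z$ be the universal $C^*$-algebra generated by selfadjoint contractions indexed by $G\times\nat$, with $G$ acting by translation. Scaling the generators contracts $Z$. We choose a surjection $\rho:Z\to D'$ and set $T:=\ker\rho$. The boundary map $\partial_Z:\Omega H(D')\to H(T)$ is an equivalence. Hence $H(T)\simeq\Omega^2H(D)$, and every object of $\cH_{\sepa}$ arises in this way.

By lifting the generators indexed by $\{1\}\times\nat$, we lift $(\rho,0):Z\to D'\oplus B$ to $E_\phi$. The lift restricts to a homomorphism
\[
r_\phi:T\to B\otimes S\cong A\otimes N\qquad\text{with}\qquad H(r_\phi)\circ\partial_Z=\partial_\phi\ .
\]
Any two lifts are connected through lifts by linear interpolation on the generators. So $[r_\phi]$ is independent of the lift, and is therefore natural in $A$. Applying the construction to $C([0,1],A)$ shows that it depends only on the homotopy class of $\phi$. We have obtained a natural map $[[D',B]]\to[T,A\otimes N]$. Its composition with \eqref{can} is bijective by \eqref{bdry}, and this provides the section.
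\end{proof}

\begin{theorem}\label{stable}
For every set $I$ and every family $\bA$, the map
\[
H(\Pi(\bA))\to\prod_{i\in I}H(A_i\otimes\bbK_G)\simeq\prod_{i\in I}H(A_i)
\]
is an equivalence.
\end{theorem}
\begin{proof}
Let $B_i:=A_i\otimes\bbK_G$. Since $\cH_{\sepa}$ is stable and generates $\cH$, by \eqref{shift} it suffices to show that
\[
H(T,\Pi(\bA)\otimes N)\to\prod_{i\in I}H(T,B_i\otimes N)
\]
is bijective for every $T$ as in Proposition~\ref{strict}. We denote the natural section by $s$. Naturality for maps out of the zero algebra gives $s(0)=[0]$.

An element of the target is represented by homomorphisms $T\to B_i\otimes N$. Together they form a homomorphism $\varphi:T\to\Pi(\bA\otimes N)$. By Lemma~\ref{theta} we can form $H(\theta_N)^{-1}\circ H(\varphi)$, which is a preimage.

Let now $x$ be in the kernel, and let $\psi:T\to\Pi(\bA)\otimes N$ represent $s(x)$. By naturality of $s$, every component $T\to B_i\otimes N$ of $\psi$ is null-homotopic. A choice of null-homotopies factorizes $\theta_N\circ\psi$ through $\Pi(\bA\otimes N\otimes C)$. Proposition~\ref{cone} implies $H(\theta_N)\circ x=0$, and hence $x=0$.
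\end{proof}

\section{Cuntz comparison in products}\label{seccuntz}

In this section we prove the implications $4\Rightarrow5\Rightarrow6$ of Theorem~\ref{main}. Group actions play no role here. We identify $A$ with the corner $A\otimes e_{11}$ of $A\otimes\bbK$. For positive $a,b$ in $A\otimes\bbK$, the relation $a\precsim b$ means that $a$ is a limit of elements $r^*br$. We use the following standard facts; see \cite[Sec.~2]{Ror92} and \cite[Sec.~2]{KR00}. Let $\eps>0$.
\begin{enumerate}
\item[(C1)] We have $a+b\precsim a\oplus b$. If $x$ is selfadjoint and $x\le b$, then $x_+\precsim b$. In particular, $\|a-b\|\le\eps$ implies $(a-\eps)_+\precsim b$.
\item[(C2)] If $a\precsim b$, then $(a-\eps)_+\precsim(b-\delta)_+$ for some $\delta>0$. Moreover, $(a-\eps)_+=v^*v$ for some $v$ with $vv^*$ in the hereditary subalgebra generated by $b$.
\item[(C3)] The elements $(v^*v-\eps)_+$ and $(vv^*-\eps)_+$ are Cuntz equivalent.
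\item[(C4)] If $a$ belongs to the closed ideal generated by a subalgebra $A'$, then $(a-\eps)_+\precsim k\cdot b$ for some integer $k$ and some $b$ in $A'_+$.
\end{enumerate}
Note that \eqref{mu} remains true if we increase $m$ and replace $b$ by $a+b$.

A bounded dimension function on $B$ is a map $d:(B\otimes\bbK)_+\to[0,\infty]$ which is additive for $\oplus$, monotone for $\precsim$, bounded on $B_+$, and satisfies $d(a)=\sup_{\eps>0}d((a-\eps)_+)$. The formula $d(a)=\lim_n\tau(a^{1/n})$ is a bijection between bounded $2$-quasitraces $\tau$ and bounded dimension functions; see \cite{BH82} and \cite[Prop.~4.2]{ERS11}. We will work only with dimension functions.

\begin{prop}\label{fourfive}
Assertion 4 of Theorem~\ref{main} implies Assertion 5.
\end{prop}
\begin{proof}
Assume that Assertion 5 fails. We choose distinct indices $i_1,i_2,\dots$ with $\mu(A_{i_m})>m$. There are positive contractions $a_{i_m}$ in $A_{i_m}$ such that
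\begin{equation}\label{fail}
(m+1)\cdot(a_{i_m}-\tfrac12)_+\not\precsim m\cdot b\qquad\text{for all $b$ in $(A_{i_m})_+$}\ .
\end{equation}
Indeed, if $(a,\eps)$ violates \eqref{mu} for all $b$, then we apply the function $t\mapsto\min(1,t/(2\eps))$ to $a$. We set $a_i:=0$ for the other indices. Let $a$ be the image of $(a_i)_i$ in $B:=\prod_IA_i/\bigoplus_IA_i$, and let $c:=(a-\frac14)_+$.

We claim that $(n+1)\cdot c\not\precsim n\cdot b$ for all $n\ge1$ and $b$ in $B_+$. Otherwise, let $(b_i)_i$ be a positive lift of $b$. Lifting an element which implements the relation up to an error less than $\frac14$ and using (C1), we get $(n+1)\cdot(a_i-\frac12)_+\precsim n\cdot b_i$ for all but finitely many $i$. For large $m$ this contradicts \eqref{fail}, applied to $a_{i_m}+b_{i_m}$.

We now use \cite[Prop.~2.1]{OPR12}. It implies the following for elements $x\le y$ of a positively ordered abelian semigroup: if $(n+1)x\not\le ny$ for all $n$, then there is an additive monotone map $f$ to $[0,\infty]$ with $f(x)=f(y)=1$. Thus for every $b\ge c$ in $B$ we obtain an additive monotone function $d_b$ on $(B\otimes\bbK)_+$ with $d_b(c)=d_b(b)=1$.

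These elements $b$ form a directed set. Let $d'$ be a cluster point of the net $(d_b)_b$ for pointwise convergence in $[0,\infty]$. Then $d'$ is additive and monotone, $d'\le1$ on $B_+$, and $d'(c)=1$. By (C2), the formula $d(x):=\sup_{\eps>0}d'((x-\eps)_+)$ defines a bounded dimension function. It satisfies $d(a)=1$, so Assertion 4 fails.
\end{proof}

\begin{lem}\label{absorb}
If $\mu(A)\le m$, then for all $x$ in $(A\otimes\bbK)_+$ and $\eps>0$ there exists $b$ in $A_+$ with $(x-\eps)_+\precsim m\cdot b$.
\end{lem}
\begin{proof}
Let $L_n$ be the set of $y$ in $(A\otimes\bbK)_+$ such that $y\precsim n\cdot(b-\delta)_+$ for some $b$ in $A_+$ and $\delta>0$. Applying (C2) to $b,b'\precsim b+b'$, we see that $L_n\oplus L_{n'}\subseteq L_{n+n'}$.

Again by (C2), a relation $(x-\frac\eps2)_+\precsim n\cdot b$ implies $(x-\eps)_+\in L_n$. So the assumption gives $L_{m+1}\subseteq L_m$, and by (C4) every $(x-\eps)_+$ belongs to some $L_n$. Each element of $L_{n+1}$ is Cuntz below an element of $L_n\oplus L_1$. By induction we conclude that $L_n\subseteq L_m$ for all $n$.
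\end{proof}

\begin{prop}\label{fivesix}
Assertion 5 of Theorem~\ref{main} implies Assertion 6.
\end{prop}
\begin{proof}
Let $J$ be the closed ideal of $\prod_I(A_i\otimes\bbK)$ generated by $\prod_IA_i$. It contains $\bigoplus_I(A_i\otimes\bbK)$ and $M_m(\prod_IA_i)$. Let $x=(x_i)_i$ be positive and $\eps>0$. By Lemma~\ref{absorb} and (C2), for all but finitely many $i$ there exists $v_i$ with
\[
v_i^*v_i=(x_i-2\eps)_+\ ,\qquad v_iv_i^*\in M_m(A_i)\ .
\]
We set $v_i:=0$ for the other indices. The family $v=(v_i)_i$ is bounded and $vv^*\in J$. Hence $v^*v\in J$, and therefore $(x-2\eps)_+\in J$. Since $\eps$ is arbitrary, $x\in J$.
\end{proof}

\section{$K$-theory detects quasitraces}\label{secobs}

In this section we prove the implication $3\Rightarrow4$ and finish the proof of Theorem~\ref{main}. The algebras may have no projections, and quasitraces are not assumed to be linear. We therefore construct projections in a suitable quotient and estimate their ranks.

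For a $C^*$-algebra $B$, let $R:=\prod_{n\ge1}(B\otimes\bbK)$, let $J$ be the closed ideal of $R$ generated by $\prod_{n\ge1}B$, and let $Q:=R/J$. For a positive contraction $b$ in $B$ and $r\ge1$ we define
\[
h_r(b):=\sum_{j=1}^rf_{r,j}(b)\otimes e_{jj}\ ,\qquad f_{r,j}(t):=\min\{1,(rt-j+1)_+\}\ .
\]
For every $t$ in $[0,1]$, at most one of the numbers $f_{r,j}(t)$ lies in $(0,1)$, and their sum is $rt$.

\begin{lem}\label{proj}
Let $(r_n)_n$ be positive integers and $(b_n)_n$ be positive contractions in $B$. Then $h:=(h_{r_n}(b_n))_n$ represents a projection $p$ in $Q$. The exponential map $K_0(Q)\to K_1(J)$ sends $[p]$, up to sign, to the class of the unitary $(\exp(2\pi\ii r_nb_n))_n$ over $\prod_nB$.
\end{lem}
\begin{proof}
For $g$ in $S$ we define elements of $R$ by $\alpha(g):=g(h)$ and
\[
\beta(g):=\Big(\sum_jg(f_{r_n,j}(b_n))\otimes e_{11}\Big)_n\ ,\qquad
v(g):=\Big(\sum_jg(f_{r_n,j}(b_n))\otimes e_{j1}\Big)_n\ .
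\]
For $g,g'$ in $S$ and $j\ne l$ we have $(g\circ f_{r,j})(g'\circ f_{r,l})=0$. It follows that these sequences are bounded, and that
\[
\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}\mapsto
\begin{pmatrix}\alpha(g_{11})&v(g_{12})\\v(\bar g_{21})^*&\beta(g_{22})\end{pmatrix}
\]
is a homomorphism $M_2(S)\to M_2(R)$. It takes values in $M_2(J)$ because $\beta$ takes values in $J$. In particular $h-h^2\in J$, so $p$ is a projection.

Furthermore, the two corners $\alpha,\beta:S\to J$ induce the same map on $K_1$. Their unitalizations send $t\mapsto\exp(2\pi\ii t)$ to $\exp(2\pi\ii h)$ and to $(\exp(2\pi\ii r_nb_n))_n$, respectively. This proves the second assertion.
\end{proof}

\begin{lem}\label{units}
Every finite subset of $Q$ is contained in $eQe$ for some projection $e$ in $Q$.
\end{lem}
\begin{proof}
We lift the subset to $R$. We choose $r_n$ so large that the $n$th components of the lifts are within $1/n$ of $M_{r_n}(B)$. Since $f_{r_n,j}(1)=1$, the elements $h_{r_n}(b)$ form an approximate unit of $M_{r_n}(B)$ when $b$ runs through an approximate unit of $B$. We can therefore choose $b_n$ such that $h_{r_n}(b_n)$ acts as a two-sided unit on these components up to an error of $3/n$. As $J$ contains all null sequences, the projection from Lemma~\ref{proj} has the required property.
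\end{proof}

\begin{prop}\label{nonzero}
Assume that $B$ has a non-zero bounded dimension function $d$. Then there is a positive contraction $a$ in $B$ such that the projection $p$ represented by $h:=(h_n(a))_n$ satisfies $[p]\ne0$ in $K_0(Q)$.
\end{prop}
\begin{proof}
Using functional calculus, we choose $a$ with $d((a-\frac12)_+)>0$. For a positive matrix $x=(x_n)_n$ over $R$ and $t>0$ we consider the sequence
\[
\Delta_t(x):=\big(d((x_n-t)_+)\big)_n\ .
\]
By (C4), its terms are finite, and it is bounded if $x$ is a matrix over $J$. We write $O(1)$ for bounded sequences. For positive $x,y$ and $0<s<t$ we have
\[
x-t\le(y-s)_++(|x-y|-(t-s))_+\ .
\]
Hence (C1) gives
\begin{equation}\label{est}
\Delta_t(x)\le\Delta_s(y)+O(1)\qquad\text{if $x\equiv y$ modulo $J$}\ .
\end{equation}

Suppose that $[p]=0$. By Lemma~\ref{units}, $Q$ is the directed union of its unital corners, so $[p]$ vanishes in $K_0$ of one of them. Hence $p\oplus q$ is Murray--von Neumann equivalent to $0\oplus q$ for some projection $q$ in a matrix algebra over $Q$. We lift $q$ to a positive contraction $y$, and the partial isometry to a matrix $v$ over $R$. Then $v^*v\equiv h\oplus y$ and $vv^*\equiv0\oplus y$ modulo $J$. Using \eqref{est} and (C3) we get
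\[
\Delta_{3/4}(h)+\Delta_{3/4}(y)\le\Delta_{1/2}(v^*v)+O(1)=\Delta_{1/2}(vv^*)+O(1)\le\Delta_{1/4}(y)+O(1)\ .
\]
On the other hand, functional calculus gives
\[
(y-\tfrac14)_+\precsim(y-\tfrac34)_+\oplus(y-y^2-\tfrac18)_+\ .
\]
Since $y-y^2$ is a matrix over $J$, we obtain $\Delta_{1/4}(y)\le\Delta_{3/4}(y)+O(1)$. Cancelling the finite terms of $\Delta_{3/4}(y)$, we conclude that $\Delta_{3/4}(h)$ is bounded.

But $f_{n,j}=1$ on $[\frac12,1]$ for $j\le n/2$. So the $n$th term of $\Delta_{3/4}(h)$ is at least $\lfloor n/2\rfloor\,d((a-\frac12)_+)$. This is a contradiction.
\end{proof}

For $k\ge1$ we consider the following conditions on a $C^*$-algebra $A$ with unitalization $A^+$. Both become weaker as $k$ increases.
\begin{enumerate}
\item[$(P_k)$] Every element of $K_0(A)$ is of the form $[p]-[1_k]$ for a projection $p$ in $M_{2k}(A^+)$ with scalar part $1_k\oplus0_k$.
\item[$(U_k)$] For every selfadjoint $a$ in $A$, the unitary $\exp(\ii a)\oplus1_{k-1}$ is a product of $k$ unitaries $\exp(\ii b)$ with selfadjoint contractions $b$ in $M_k(A)$.
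\end{enumerate}

\begin{kor}\label{notrace}
If $B$ satisfies $(P_k)$ and $(U_k)$, then it has no non-zero bounded dimension function.
\end{kor}
\begin{proof}
We have $K_0(R)\cong\prod_nK_0(B)$ by Theorem~\ref{stable} and (H4) for the trivial group. By $(P_k)$, the map $K_0(\prod_nB)\to K_0(R)$ is surjective, and hence so is $K_0(J)\to K_0(R)$. The exponential map $K_0(Q)\to K_1(J)$ is therefore injective.

By $(U_k)$, the class of $(\exp(2\pi\ii na))_n$ in $K_1(\prod_nB)$ vanishes for every positive contraction $a$ in $B$. By Lemma~\ref{proj}, the projection represented by $(h_n(a))_n$ then has trivial class. Now apply Proposition~\ref{nonzero}.
\end{proof}

\begin{prop}\label{threefour}
Assertion 3 of Theorem~\ref{main} implies Assertion 4.
\end{prop}
\begin{proof}
We first show that for some $k$, all but finitely many $A_i$ satisfy $(P_k)$. Otherwise there are distinct indices $i_1,i_2,\dots$ and classes in $K_0(A_{i_k})$ which violate $(P_k)$. Extended by zero, they form an element of $\prod_IK_0(A_i)$. This element has a preimage in $K_0(\prod_IA_i)$, which is of the form described in $(P_k)$ for some $k$. Evaluation at $i_k$ gives a contradiction.

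Similarly, for some $k$, all but finitely many $A_i$ satisfy $(U_k)$. Otherwise there are distinct indices $i_k$ and unitaries $\exp(\ii a_k)$ over $A_{i_k}$ which violate $(U_k)$. Extended by $1$, they form a unitary $u$ in $1+\prod_IA_i$ with trivial image in $\prod_IK_1(A_i)$. By injectivity, $[u]=0$. So for large $k$, the unitary $u\oplus1_{k-1}$ is a product of $k$ unitaries $\exp(\ii b)$ with selfadjoint contractions $b$ in $M_k(\prod_IA_i)$. Evaluation at $i_k$ again gives a contradiction.

We can thus choose $k$ and a cofinite subset $I'$ of $I$ such that $A_i$ satisfies both conditions for all $i$ in $I'$. The algebra $B:=\prod_{I'}A_i$ inherits $(U_k)$ componentwise. It also inherits $(P_k)$, because $K_0(B)\to\prod_{I'}K_0(A_i)$ is injective. By Corollary~\ref{notrace}, $B$ has no non-zero bounded dimension function. The same then holds for its quotient $\prod_IA_i/\bigoplus_IA_i$.
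\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of Assertions 1 and 2 implies Assertion 3 by (H4). The implications $3\Rightarrow4\Rightarrow5\Rightarrow6$ are Propositions~\ref{threefour}, \ref{fourfive} and~\ref{fivesix}.

Assume Assertion 6 and consider the inclusions
\[
\prod_IA_i\to\prod_I(A_i\otimes\hat\bbK_G)\leftarrow\prod_I(A_i\otimes\bbK_G)\ .
\]
Both are corners defined by invariant multiplier projections, and fullness can be checked after forgetting the action. The first corner is full by assumption. The second is full because its projection is non-equivariantly equivalent to $1$. By (H3), $H$ inverts both inclusions as well as their components. This identifies the comparison map \eqref{comp} with the equivalence of Theorem~\ref{stable}. Hence Assertions 1 and 2 hold.
\end{proof}

\begin{rem}
Assertion 4 cannot be checked on the individual factors. Milh{\o}j and R{\o}rdam \cite[Sec.~4]{MR23} construct a sequence of unital simple algebras without quasitraces whose ultraproduct has one.

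Moreover, the preprint \cite{Ope26} constructs a unital algebra $A$ with a normalized $2$-quasitrace but no tracial state. For such an algebra $\mu(A)=\infty$, while $\prod_{\nat}A/\bigoplus_{\nat}A$ has no tracial state. Granting that result, quasitraces cannot be replaced by traces in Assertion 4.
\end{rem}

\section{$KK$-theory is dualizable}\label{secdual}

In this section we prove Theorem~\ref{dual}. The categorical part of the argument follows the characterization of dualizability by the axiom AB6 in \cite{Efi24}. The new input is that the relevant products can be calculated on the level of algebras.

Consider a presentable stable $\infty$-category generated by $\kappa$-compact objects, and diagrams $Y_i$ in it indexed by $\kappa$-directed posets $\Lambda_i$. Then
\begin{equation}\label{distr}
\colim_{\lambda\in\prod_I\Lambda_i}\ \prod_{i\in I}Y_i(\lambda_i)\xrightarrow{\simeq}\prod_{i\in I}\colim_{\Lambda_i}Y_i\ .
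\end{equation}
Indeed, $\prod_I\Lambda_i$ is $\kappa$-directed. Applying $\pi_*\map(X,-)$ for $\kappa$-compact $X$ therefore reduces \eqref{distr} to the same assertion for abelian groups.

Let $L$ be a colimit-preserving functor between $\aleph_1$-compactly generated stable $\infty$-categories. We call a family of objects \emph{good} if $L$ preserves its product. Good families are closed under termwise cofibres. Furthermore, \eqref{distr} in the source and the target implies:
\begin{enumerate}
\item[$(*)$] If the diagrams $Y_i$ are $\aleph_1$-directed and all families $(Y_i(\lambda_i))_i$ are good, then $(\colim Y_i)_i$ is good.
\end{enumerate}

\begin{kor}\label{leftadj}
The canonical functor $\KK^G\to\EE^G$ preserves all limits and has a left adjoint.
\end{kor}
\begin{proof}
The functor preserves colimits and sends $\kk^G(A)$ to $\ee^G(A)$. Families in $\KK^G_{\sepa}$ are good by Theorem~\ref{stable}, so all families are good by $(*)$. Being exact, the functor preserves all limits, and the adjoint functor theorem applies.
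\end{proof}

\begin{lem}\label{summands}
Let $(P_f)_{f\in\Lambda}$ be a directed family of invariant direct summands of a $G$-$C^*$-algebra $P$, with dense union. Then $\colim_fH(P_f)\to H(P)$ is an equivalence.
\end{lem}
\begin{proof}
For a countable directed subset $\lambda$ of $\Lambda$, let $P_\lambda$ be the closure of $\bigcup_{f\in\lambda}P_f$. We choose a cofinal sequence $f_0\le f_1\le\dots$ in $\lambda$. Then $P_\lambda$ is the sum of $P_{f_0}$ and of the complements of $P_{f_r}$ in $P_{f_{r+1}}$. Since $H$ preserves countable sums, we get $\colim_{f\in\lambda}H(P_f)\simeq H(P_\lambda)$. Finally, $P$ is the $\aleph_1$-directed union of the $P_\lambda$, and $H$ preserves this colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
We treat $\cH=\KK^G$ and $\cH=\EE^G$ together. The colimit functor
\[
L:\Ind(\cH_{\sepa})\to\Ind_{\aleph_1}(\cH_{\sepa})=\cH
\]
has a fully faithful right adjoint $j$, the restricted Yoneda embedding. We show that $L$ preserves products. It then has a left adjoint, which is fully faithful because $j$ is. This exhibits $\cH$ as a retract, by colimit-preserving functors, of a compactly generated stable $\infty$-category. So $\cH$ is dualizable by \cite[Prop.~D.7.3.1]{Lur18}.

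Every object of $\Ind(\cH_{\sepa})$ is a directed colimit of objects of $j(\cH_{\sepa})$. Using the countable directed subsets of the index poset, we write it as an $\aleph_1$-directed colimit of sequential colimits of such objects. A sequential colimit is the cofibre of a map between countable sums. By $(*)$, it therefore suffices to show that families of the form
\[
Y_i=\bigoplus_{n\in\nat}jH(A_{i,n})\ ,\qquad i\in I\ ,
\]
are good, where the $A_{i,n}$ are separable. We may assume that all $A_{i,n}$ are stable. For $f$ in $\nat^I$ we put
\[
P_f:=\prod_{i\in I}\ \bigoplus_{n\le f(i)}A_{i,n}\quad\subseteq\quad P:=\prod_{i\in I}\ \bigoplus_{n\in\nat}A_{i,n}\ .
\]
By \eqref{distr} for $\kappa=\aleph_0$ and Theorem~\ref{main}, and since $j$ preserves products, we have
\[
\prod_{i\in I}Y_i\simeq\colim_{f\in\nat^I}\prod_{i\in I}jH\Big(\bigoplus_{n\le f(i)}A_{i,n}\Big)\simeq\colim_{f\in\nat^I}jH(P_f)\ .
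\]
Theorem~\ref{main} also gives
\[
\prod_{i\in I}L(Y_i)\simeq\prod_{i\in I}H\Big(\bigoplus_{n\in\nat}A_{i,n}\Big)\simeq H(P)\ .
\]
The comparison map $L(\prod_IY_i)\to\prod_IL(Y_i)$ is thereby identified with the map $\colim_fH(P_f)\to H(P)$ induced by the inclusions.

Each $P_f$ is an invariant direct summand of $P$. Given $(x_{i,n})$ in $P$ and $\eps>0$, we can choose $f(i)$ for every $i$ such that $\|x_{i,n}\|\le\eps$ for all $n>f(i)$. So the union of the $P_f$ is dense, and Lemma~\ref{summands} shows that the family is good.
\end{proof}

\section{Products of objects in the bootstrap class}\label{secboot}

In this section we prove Theorem~\ref{boot}. From now on $G$ is trivial, and $\otimes$ denotes the tensor product on $\cH$ induced by $\otimes_{\max}$. The bootstrap class is the localizing subcategory generated by the unit $1=H(\C)$. It is contained in the K\"unneth class, which is the localizing subcategory of objects $X$ such that $K(Y)\otimes_{KU}K(X)\to K(Y\otimes X)$ is an equivalence for all $Y$; see \cite[Sec.~7]{BD26}.

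\begin{prop}\label{kuenneth}
If $\prod_IX_i$ belongs to the K\"unneth class, then $K_*(X_i)=0$ for all but finitely many $i$.
\end{prop}
\begin{proof}
Assume the contrary. After passing to a retract and shifting, we may assume that $I=\nat$ and that there are non-zero classes $x_n$ in $K_0(X_n)$ for all $n$. Let $X:=\prod_{\nat}X_n$ and $W:=\prod_{\nat}1\simeq H(\prod_{\nat}\bbK)$.

By \cite[Prop.~7.5]{BD26}, which uses a Kazhdan projection following \cite{Oza03}, there is a class in $K_0(W\otimes W)$ whose image under the $(m,n)$th projection is $\delta_{mn}$. Applying $\mathrm{id}_W\otimes\prod_nx_n$, we obtain a class in $K_0(W\otimes X)$ with components $\delta_{mn}x_n$.

The homotopy groups of $K(W)$ are torsion-free and concentrated in even degrees. The assumption thus gives $K_0(W\otimes X)\cong\Z^{\nat}\otimes\prod_nK_0(X_n)$. We write our class as a sum of $r$ elementary tensors. This yields vectors $v_m$ in $\Z^r$ and homomorphisms $w_n:\Z^r\to K_0(X_n)$ with
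\[
w_n(v_m)=\delta_{mn}x_n\ .
\]
Since $\Z^r$ is noetherian, some $v_n$ is an integral linear combination of the $v_m$ with $m<n$. Then $x_n=w_n(v_n)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boot}]
If the product belongs to the bootstrap class, then so do its retracts $X_i$. An object of the bootstrap class with trivial $K$-theory vanishes. Hence all but finitely many $X_i$ vanish by Proposition~\ref{kuenneth}. The converse is clear.
\end{proof}

\section{$E$-theory is not rigid}\label{secrigid}

In this section we show that dualizability cannot be strengthened to rigidity. For $KK$-theory this is known from \cite{BD24}, where the question for $E$-theory is raised. Let $X^\vee$ denote the internal dual of $X$. A map $X\to Y$ is trace-class if it is of the form
\[
X\xrightarrow{X\otimes\eta}X\otimes X^\vee\otimes Y\xrightarrow{\mathrm{ev}\otimes Y}Y
\]
for some $\eta:1\to X^\vee\otimes Y$. In a rigid category, every compact map is trace-class.

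\begin{prop}
There is a compact map in $\EE$ which is not trace-class.
\end{prop}
\begin{proof}
Let $D$ be the reduced $C^*$-algebra of a torsion-free cocompact lattice in $Sp(2,1)$. This algebra is exact, and by \cite{Ska88} the map $D\otimes_{\max}D\to D\otimes_{\min}D$ is not an isomorphism in $K$-theory. We set
\[
M(A):=\ker(D\otimes_{\max}A\to D\otimes_{\min}A)\ .
\]
Since $D$ is exact, $\ee\circ M$ is the fibre of a map between functors which are $E$-homological in the sense of \cite{BD26}. By \cite[Cor.~5.8]{BD26}, it induces a colimit-preserving functor $\cM:\EE\to\EE$. We have $\cM(1)\simeq0$ and $\cM(\ee(D))\not\simeq0$.

The map $D\otimes_{\max}A\otimes_{\max}B\to D\otimes_{\min}(A\otimes_{\max}B)$ factorizes through $(D\otimes_{\min}A)\otimes_{\max}B$. We therefore have natural inclusions of ideals $M(A)\otimes_{\max}B\subseteq M(A\otimes_{\max}B)$, which are unital and associative. As $\ee$ is a symmetric monoidal localization \cite[Sec.~5]{BD26}, they induce natural maps $\cM(X)\otimes Y\to\cM(X\otimes Y)$ with the same properties. For a trace-class map $f:X\to Y$, the map $\cM(f)$ is consequently the composition
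\[
\cM(X)\to\cM(X)\otimes X^\vee\otimes Y\to\cM(X\otimes X^\vee)\otimes Y\to\cM(1)\otimes Y\to\cM(Y)\ ,
\]
and so it vanishes.

Since $\EE$ is dualizable, the $\aleph_1$-compact object $\ee(D)$ is a sequential colimit along compact maps. If all of them were trace-class, then we would get $\cM(\ee(D))\simeq0$.
\end{proof}

\end{document}
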